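\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\ol{\overline}

\title{Slopes and Jensen's Theorem on Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A Lipschitz $\infty$-harmonic function bounded on one side is determined by its boundary values and its behaviour at infinity up to $o(|x|)$. Without the bound uniqueness fails: a smooth Lipschitz function on a line in the plane can have a continuum of absolutely minimal extensions.
\end{abstract}

\section*{Introduction}

Absolutely minimal Lipschitz extensions were introduced by Aronsson \cite{A}. Jensen \cite{J} proved that on a bounded domain in $\R^n$ they are the viscosity solutions of the $\infty$-Laplace equation, and that they are unique. The theory is surveyed in \cite{ACJ}; for recent work in the plane see \cite{B,X}.

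Less is known on unbounded domains. Peres, Schramm, Sheffield and Wilson \cite{PSSW} proved uniqueness for \emph{bounded} Lipschitz data in every length space, and gave a counterexample with unbounded data in a non-Euclidean length space. In $\R^n$, Crandall, Gunnarsson and Wang \cite{CGW} obtained comparison for functions of \emph{sublinear} growth, and further results for exterior domains. Lipschitz data, however, may grow linearly. To our knowledge, the following two questions have remained open. Does a Lipschitz function on a closed subset of $\R^n$ have only one absolutely minimal extension? Must two Lipschitz $\infty$-harmonic functions coincide if they agree on the boundary and differ by $o(|x|)$?

We show that the answer to the second question is positive, for every domain in every Hilbert space, when the functions are bounded on one side (Theorem~\ref{thm:comp}). We then show that in general the answer to both questions is negative, already for a half-space in $\R^n$, $n\ge2$ (Theorem~\ref{thm:non}).

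The method for Theorem~\ref{thm:comp} comes from the work of Ivanov and Zlateva \cite{IZ} on the determination of functions by their slopes. To compare $f$ with $g$, they minimise over a sublevel set of $f-g$, and they add the logarithm of a distance to keep the approximate minimisers bounded. With $f=\log v$, $g=\log u$ and $\lambda<0$, this leads us to the problem
$$
\begin{cases}
\log\rho(x)-f(x)\to\min\\
f(x)-g(x)\le\lambda,
\end{cases}
$$
where $\rho$ is a smoothed distance from the origin. The feasible set stays away from the boundary of the domain, and $v=o(|x|)$ on it. So the objective is coercive there. Moreover, once the slope of $v$ is bounded away from zero, the slope of $f$ is much larger than that of $\log\rho$ on the feasible set. This excludes approximate minimisers.

Our equation is of second order, so we treat the constraint with a multiplier and replace a descent step by a pair of opposite steps. For this we borrow the maxima over balls of Armstrong and Smart \cite{AS}, the modification at points of small slope from \cite{PSSW,CGW}, and the usual doubling of variables \cite{CIL}.

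The counterexample needs a different tool, the correspondence between planar $\infty$-harmonic functions and the heat equation, which is due to Aronsson; see \cite{B}. We apply it to heat kernels with imaginary poles. The resulting datum is unbounded on both sides. We do not decide whether a datum in $\R^n$ bounded on one side can have two absolutely minimal extensions whose difference is not $o(|x|)$.

Section~\ref{sec:def} fixes the notation and lists the known facts we use. Section~\ref{sec:prop} contains the lemmas. The comparison theorem is proved in Section~\ref{sec:res}, and the counterexample is built in Section~\ref{sec:non}. One change of variables is justified in the Appendix.

\section{Definitions}\label{sec:def}

Let $X$ be a real Hilbert space and let $Y\subset X$ be closed and non-empty. We put
$$
\Omega:=X\setminus Y,\qquad d(x):=\mathrm{dist}(x,Y),\qquad \Omega_h:=\{x:\ d(x)>2h\}.
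$$
Closed balls are denoted by $B(x,r)$, and $\hat p:=p/|p|$ for $p\ne0$. The symbol $o(|x|)$ refers to $|x|\to\infty$. We write $\Lip_Eu$ for the Lipschitz constant of $u$ on a set $E$.

As in \cite{PSSW}, a Lipschitz function $u:X\to\R$ is an \emph{absolutely minimal extension} of $F:Y\to\R$ if $u=F$ on $Y$ and
$$
\Lip_Ou=\Lip_{\pa O}u\quad\text{for every open }O\subset\Omega.
$$
Unbounded sets $O$ are included. This rules out trivial examples, such as the extension of zero from a hyperplane by a non-zero linear function.

A continuous function $u$ is \emph{$\infty$-subharmonic} in an open set $\Omega$ if it satisfies comparison with cones from above. That is, whenever $O$ is bounded and open, $\ol O\subset\Omega$, $a\notin O$, $b\ge0$ and $c\in\R$,
$$
u\le c+b|\cdot-a|\ \text{ on }\pa O\quad\Longrightarrow\quad u\le c+b|\cdot-a|\ \text{ in }O.
$$
It is \emph{$\infty$-superharmonic} if $-u$ is $\infty$-subharmonic, and \emph{$\infty$-harmonic} if it is both. Absolutely minimal extensions are $\infty$-harmonic in $\Omega$, and one exists whenever $F$ is Lipschitz and bounded on one side; see \cite[Lemma 1.6 and Theorem 1.4]{PSSW}.

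In $\R^n$ we use the following facts, see \cite{J,CEG,ACJ}.
\begin{itemize}
\item[(F1)] A continuous $u$ is $\infty$-subharmonic if and only if $\langle D^2\chi\,D\chi,D\chi\rangle\ge0$ at every local maximum of $u-\chi$ with $\chi\in C^2$. This property passes to locally uniform limits.
\item[(F2)] If $O$ is bounded and open and $u,v\in C(\ol O)$ are $\infty$-harmonic in $O$, then $\max_{\ol O}(u-v)=\max_{\pa O}(u-v)$.
\item[(F3)] For such $O$, each $1$-Lipschitz function on $\pa O$ has a $1$-Lipschitz extension to $\ol O$ which is $\infty$-harmonic in $O$.
\end{itemize}

Finally, the \emph{descending} and \emph{ascending slopes} of $W:X\to\R$ at a fixed scale $h>0$ are
$$
S^-W(x):=\frac1h\Big(W(x)-\inf_{B(x,h)}W\Big),\qquad
S^+W(x):=\frac1h\Big(\sup_{B(x,h)}W-W(x)\Big).
$$

\section{Properties of slopes and cones}\label{sec:prop}

The first lemma is from \cite{AS}. We include the proof since $X$ may be infinite-dimensional.

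\begin{lemm}\label{lem:AS}
Let $u:X\to\R$ be Lipschitz and $\infty$-subharmonic in $\Omega$, and let $U(x):=\sup_{B(x,h)}u$. Then $S^-U\le S^+U$ on $\Omega_h$.
\end{lemm}
\begin{proof}
Fix $x\in\Omega_h$ and let $m:=\sup_{B(x,2h)}u$. Comparison with cones in the punctured ball gives
$$
u\le u(x)+\frac{m-u(x)}{2h}\,|\cdot-x|\quad\text{on }B(x,2h).
$$
Hence $2U(x)\le u(x)+m\le\inf_{B(x,h)}U+\sup_{B(x,h)}U$.
\end{proof}

Next we remove the approximate critical points of a supersolution. The construction is a discrete form of the patching in \cite{CGW}, and corresponds to the backtracking strategy in \cite{PSSW}.

\begin{lemm}\label{lem:patch}
Let $v:X\to[1,\infty)$ be $1$-Lipschitz and $\infty$-superharmonic in $\Omega$. For $h>0$ and $\eta\in(0,1]$ there is $W:X\to[1,\infty)$ such that
\begin{itemize}
\item[(a)] $v-h\le W\le v+2\eta d$ on $X$;
\item[(b)] $S^+W\le S^-W$ and $\eta\le S^-W\le1$ on $\Omega_h$;
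\item[(c)] $W\ge\eta(d-2h)$ on $X$.
\end{itemize}
\end{lemm}
\begin{proof}
The function $V(x):=\inf_{B(x,h)}v$ is $1$-Lipschitz, $V\ge1$, and $v-h\le V\le v$. By Lemma~\ref{lem:AS}, $S^+V\le S^-V$ on $\Omega_h$. Set
$$
C:=\{x\in\Omega_h:\ S^-V(x)\le\eta\}.
$$
A \emph{chain} from $x$ is a sequence $x=x_0,\dots,x_k$, $k\ge0$, with steps of length at most $h$, such that $x_k$ is its only term outside $C$. Define
$$
W(x):=\inf\{V(x_k)+k\eta h:\ x_0,\dots,x_k\text{ is a chain from }x\}.
$$
Clearly $W=V$ outside $C$. Each step of a chain changes $V$ by at most $\eta h$, so
$$
V(x)\le V(x_k)+k\eta h\le V(x)+2k\eta h.
$$
Walking straight towards a point of $Y$ at distance less than $d(x)+h$ produces a chain with $kh\le d(x)$. Thus $V\le W\le V+2\eta d$, which gives (a).

By the definition of $W$,
\begin{equation}\label{eq:dpp}
W(x)=\eta h+\inf_{B(x,h)}W,\quad\forall x\in C,
\end{equation}
so $S^-W=\eta$ on $C$. Let $x\in\Omega_h\setminus C$. The infimum of $V$ on $B(x,h)$ is approached at points $x'$ with $V(x')<V(x)-\eta h$. These have $S^+V(x')>\eta$, so they lie outside $C$ and $W(x')=V(x')$. Since $W\ge V$, we get $S^-W(x)=S^-V(x)$. Therefore,
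$$
S^-W=\max\{\eta,S^-V\}\quad\text{on }\Omega_h.
$$
Now let $x\in\Omega_h$ and $x'\in B(x,h)$. If $x'\in C$, then $W(x')\le W(x)+\eta h$ by \eqref{eq:dpp}. Otherwise $W(x')=V(x')\le W(x)+hS^-V(x)$. This proves (b).

From $x\in\Omega_h$ we can make $\lceil(d(x)-2h)/h\rceil$ consecutive steps of length at most $h$, each starting in $\Omega_h$. By (b), for any $\eta'<\eta$ each step can be chosen to lower $W$ by at least $\eta'h$. As $W>0$, (c) follows.
\end{proof}

The following estimate is where we use that the slope of $\log\rho$ is small compared with the slope of $\log W$.

\begin{lemm}\label{lem:log}
Let $\eps,\eta\in(0,1]$, $R>0$ and $\mu\in\R$. Put
$$
K:=8/\eps,\qquad c:=\eta^2/100,\qquad \rho(y):=\sqrt{R^2+|y|^2},
$$
and for $x,y\in X$ and $w>0$ let
\begin{equation}\label{eq:Psi}
\Psi(x,y,w):=\mu w+\eps w\log\frac{\rho(y)}{w}+K\frac{|x-y|^2}{w}.
\end{equation}
At a point $P=(x,y,w)$ let $p:=D_x\Psi(P)$ and $q:=-D_y\Psi(P)$. Assume that
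$$
K|x-y|\le w\le c\rho(y),\qquad |q|\ge3\eta/4.
$$
Then $|p|\ge\eta/2$, and for $s\in[\eta,1]$ and $\xi:=(\hat p,\hat q,s)$,
\begin{equation}\label{eq:neg}
D^2\Psi(P)[\xi,\xi]\le-\frac{\eps\eta^2}{4w}.
\end{equation}
\end{lemm}
\begin{proof}
We have $|D\log\rho|\le1/\rho$ and $D^2\log\rho\le I/\rho^2$. Hence $|p-q|=\eps w|D\log\rho(y)|\le\eps c$. It follows that $|p|\ge\eta/2$ and
$$
|\hat p-\hat q|\le2|p-q|/|q|\le3\eps c/\eta.
$$
The second derivative of the last term of \eqref{eq:Psi} in the direction $\xi$ is
$$
\frac{2K}{w}\Big|\hat p-\hat q-s\frac{x-y}{w}\Big|^2
\le\frac{4K}{w}\Big(\frac{9\eps^2c^2}{\eta^2}+\frac{s^2}{K^2}\Big)
=\frac\eps w\Big(\frac{288c^2}{\eta^2}+\frac{s^2}2\Big).
$$
That of the middle term is at most $\frac\eps w(-s^2+2c+c^2)$. Since $s\ge\eta$ and $2c+c^2+288c^2/\eta^2<\eta^2/4$, the sum satisfies \eqref{eq:neg}.
\end{proof}

The last two lemmas will be used for the counterexample.

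\begin{lemm}\label{lem:crit}
Let $u$ be differentiable on an open subset of $\R^n$. Assume that each point $z$ of this set is a limit of points $z_j\ne z$ with
$$
u(z_j)-u(z)\ge|Du(z)|\,|z_j-z|.
$$
Then $u$ is $\infty$-subharmonic.
\end{lemm}
\begin{proof}
We use (F1). Let $u-\chi$ have a local maximum at $z$. We may assume that $p:=D\chi(z)=Du(z)\ne0$. Write $z_j=z+r_j\nu_j$ with $r_j>0$ and $|\nu_j|=1$. Then
$$
0\le|p|-\langle p,\nu_j\rangle\le\frac{r_j}2\big(\langle D^2\chi(z)\nu_j,\nu_j\rangle+o(1)\big).
$$
So $\nu_j\to\hat p$ and $\langle D^2\chi(z)\hat p,\hat p\rangle\ge0$.
\end{proof}

\begin{lemm}\label{lem:AM}
Let $X=\R^n$ and let $Y$ contain the $x_1$-axis. Let $u:X\to\R$ be $1$-Lipschitz and $\infty$-harmonic in $\Omega$, with $u(x)=x_1+o(|x|)$. Then $u$ is an absolutely minimal extension of its restriction to $Y$.
\end{lemm}
\begin{proof}
Let $O\subset\Omega$ be open and non-empty, and let $L:=\Lip_{\pa O}u$. By continuity $L\le\Lip_Ou\le1$, so we may assume that $L<1$. We claim that if $a\in\ol O$ and the inequality
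\begin{equation}\label{eq:cone}
|u(x)-u(a)|\le L|x-a|
\end{equation}
holds for all $x\in\pa O$, then it holds for all $x\in O$.

Take $L<L_1<L_2<1$. For large $T$, \eqref{eq:cone} and the asymptotics of $u$ show that the two convex sets $\{x:\ \pm x_1>L_1|x|+T\}$ miss $\pa O$. Both meet $Y$, so both miss $O$. Consequently, for every $\eps>0$ the open set
$$
\{x\in O:\ u(x)>u(a)+L_2|x-a|+\eps\}
$$
is bounded. Its closure lies in $O\setminus\{a\}$, so by comparison with cones it is empty. The same applies to $-u$. Letting $\eps\to0$ and $L_2\to L$ proves the claim.

Apply the claim first with $a\in\pa O$. The result is the hypothesis of the claim for every $a\in O$, and a second application gives $\Lip_Ou\le L$.
\end{proof}

\section{Results on comparison}\label{sec:res}

In the next theorem both functions may grow linearly. Sublinear growth is required only of their difference.

\begin{theorem}\label{thm:comp}
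Let $u,v:X\to\R$ be Lipschitz, with $u$ $\infty$-subharmonic and $v$ $\infty$-superharmonic in $\Omega$. Assume that $u\le v$ on $Y$ and
\begin{equation}\label{eq:sub}
\limsup_{|x|\to\infty}\frac{u(x)-v(x)}{|x|}\le0.
\end{equation}
If $v$ is bounded below, or $u$ is bounded above, then $u\le v$ on $X$.
\end{theorem}
\begin{proof}
Passing to the pair $(-v,-u)$ if necessary, rescaling, and adding a constant, we may assume that both functions are $1$-Lipschitz and $v\ge1$. In particular $u-v\le2d$. Suppose that $u(x_0)>v(x_0)$.

\textsc{Step 1: the perturbed problem.} Choose $\eta,\delta\in(0,1]$ with
$$
u(x_0)\ge(1+5\delta)\big(v(x_0)+2\eta d(x_0)\big).
$$
We use the notation $c,\rho,K$ of Lemma~\ref{lem:log}. By \eqref{eq:sub} we can fix $R$ so large that
\begin{equation}\label{eq:R}
u-v\le\delta c\rho\quad\text{and}\quad v+2d\le4\rho\quad\text{on }X.
\end{equation}
Then fix $\eps\in(0,\delta/2]$ with $\eps\log\rho(x_0)\le\delta$. Note that $1/K\le\delta/16$. From now on only $h\in(0,\delta/16]$ varies, and the constants in $O(\cdot)$ do not depend on it.

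Let $U$ and $W$ be given by Lemmas~\ref{lem:AS} and \ref{lem:patch}. Then $U$ is $1$-Lipschitz, $1\le W\le4\rho$, and
\begin{equation}\label{eq:ratio}
U\le v+2d+h\le W+\frac{2W}\eta+6h\le\frac{4W}\eta.
\end{equation}
Consider
$$
\Phi(x,y):=\frac{U(x)}{W(y)}-K\frac{|x-y|^2}{W(y)^2}-\eps\log\frac{\rho(y)}{W(y)}.
$$
Our choices give $\Phi(x_0,x_0)\ge1+4\delta$. Since $r-Kr^2\le1/(4K)$ for all $r$,
\begin{equation}\label{eq:upper}
\Phi(x,y)\le\frac{U(y)}{W(y)}+\frac1{4K}-\eps\log\frac{\rho(y)}{W(y)}.
\end{equation}
Thus $\mu:=\sup\Phi$ lies in $[1+4\delta,\,4/\eta+3]$. Choose $(x,y)$ with
$$
\Phi(x,y)\ge\max\{\mu-h^3,\ 1+4\delta\}.
$$
Replacing $x$ by $y$ if this increases $\Phi$, we also have $\Phi(x,y)\ge\Phi(y,y)$. With $w:=W(y)$, the latter implies $K|x-y|\le w$.

\textsc{Step 2: location of $x$ and $y$.} Since $1/(4K)+\eps\log4\le\delta$, inequality \eqref{eq:upper} shows that $y$ satisfies the constraint $U(y)\ge(1+3\delta)W(y)$. Hence
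\begin{equation}\label{eq:feas}
u(y)-v(y)\ge3\delta w-2h\ge\delta w.
\end{equation}
This has three consequences. First, $w\le c\rho(y)$ by \eqref{eq:R}. Second, $d(y)\ge\delta w/2$ and $d(x)\ge\delta w/2-w/K\ge\delta/4$, so $x,y\in\Omega_h$. Third, \eqref{eq:ratio} and \eqref{eq:upper} give $\eps\log(\rho(y)/w)\le4/\eta$, and so
$$
|y|\le\rho(y)\le\delta^{-1}e^{4/(\eps\eta)}\big(u(y)-v(y)\big).
$$
By \eqref{eq:sub}, $|y|$ is bounded independently of $h$. Then so are $w$ and $|x|$.

\textsc{Step 3: two opposite steps.} Let $\Psi$ be given by \eqref{eq:Psi}, let $P:=(x,y,w)$, and let $p,q$ be as in Lemma~\ref{lem:log}. By Step 2, and since $w\ge1$, the derivatives of $\Psi$ up to order three are bounded on the ball of radius $1/2$ about $P$, uniformly in $h$. By the definition of $\mu$,
\begin{equation}\label{eq:touch}
U(x')\le\Psi(x',y',W(y'))\quad\forall x',y'\in X,\qquad U(x)\ge\Psi(P)-wh^3.
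\end{equation}
Also,
$$
\Psi_w(P)=\mu+\eps\log\frac{\rho(y)}w-\eps-K\frac{|x-y|^2}{w^2}\ge1+4\delta-\eps-\frac1K\ge1.
$$
So $\Psi$ increases in its last variable on a ball about $P$ whose radius is independent of $h$.

Put $s:=S^-W(y)\in[\eta,1]$. Choose $a,b\in B(0,1)$ with
$$
U(x+ha)\ge\sup_{B(x,h)}U-h^3,\qquad w-sh\le W(y-hb)\le w-sh+h^3.
$$
Applying \eqref{eq:touch} to the pair $(x,y-hb)$, we get
$$
0\le h\big(\langle q,b\rangle-s\Psi_w(P)\big)+O(h^2).
$$
Thus $|q|\ge\eta-O(h)$, and Lemma~\ref{lem:log} applies for small $h$.

Lemma~\ref{lem:AS} and Lemma~\ref{lem:patch}(b) give
$$
2U(x)\le U(x+ha)+U(x-h\hat p)+h^3,\qquad |W(y+h\hat q)-w|\le sh.
$$
We now apply \eqref{eq:touch} to the pairs $(x+ha,y+h\hat q)$ and $(x-h\hat p,y-hb)$, and obtain
$$
2\Psi(P)\le\Psi\big(P+h(a,\hat q,s)\big)+\Psi\big(P-h(\hat p,b,s)\big)+O(h^3).
$$
Expand the right-hand side at $P$, and let $r:=(|a-\hat p|^2+|b-\hat q|^2)^{1/2}$. Since $|a|,|b|\le1$ and $|p|,|q|\ge\eta/2$, the first order terms add up to
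$$
h\langle p,a-\hat p\rangle+h\langle q,b-\hat q\rangle\le-\frac\eta4hr^2.
$$
With $\xi=(\hat p,\hat q,s)$, the second order terms add up to $h^2D^2\Psi(P)[\xi,\xi]+O(h^2r)$. The error $O(h^2r)$ is at most $\eta hr^2/4+O(h^3)$. Therefore, by \eqref{eq:neg},
$$
0\le-\frac{\eps\eta^2}{4w}h^2+O(h^3).
$$
As $w$ is bounded, this is false for small $h$.
\end{proof}

\begin{corr}\label{cor:AM}
Let $F:Y\to\R$ be Lipschitz and bounded on one side. Two absolutely minimal extensions of $F$ which differ by $o(|x|)$ are equal. If $d(x)=o(|x|)$, then $F$ has exactly one absolutely minimal extension.
\end{corr}
\begin{proof}
We may assume that $F\ge0$. An absolutely minimal extension $v$ vanishes on the boundary of the open set $\{v<0\}\subset\Omega$. So it is constant on the closure of this set, which must then be empty. Thus Theorem~\ref{thm:comp} applies to any two such extensions, in either order. For the last assertion, note that two Lipschitz extensions of $F$ differ by at most a multiple of $d$.
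\end{proof}

\section{Non-uniqueness in a half-space}\label{sec:non}

We now show that the one-sided bound cannot be dropped from Theorem~\ref{thm:comp} or from the first assertion of Corollary~\ref{cor:AM}.

Identify $\R^2$ with $\mathbb C$, keeping $\langle\cdot,\cdot\rangle$ for the real scalar product. For $\theta\in\R$, $t>0$ and $\kappa\in[0,1]$ let
\begin{align*}
\psi&:=t^{-1/2}\exp\Big(\frac4{9t}-\frac{\theta^2}{4t}\Big)\cos\frac{2\theta}{3t},\\
\phi&:=t^{-1/2}\exp\Big(\frac1t-\frac{\theta^2}{4t}\Big)\sin\frac\theta t-\kappa\psi.
\end{align*}
These are combinations of the real and imaginary parts of the heat kernels $t^{-1/2}\exp(-(\theta-2im)^2/(4t))$ with $m=2/3$ and $m=1$. So $\phi_t=\phi_{\theta\theta}$. Define
$$
p:=e^{-t+i\theta},\qquad Z:=e^{t+i\theta}(-\phi_t+i\phi_\theta),\qquad H:=-\phi_t-\phi.
$$
Then $H_t=H_{\theta\theta}$. Differentiation gives $Z_\theta=e^{t+i\theta}H_\theta$ and $Z_t=e^{t+i\theta}(H_t-iH_\theta)$. That is, for fixed $\kappa$,
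\begin{equation}\label{eq:dZ}
dZ=e^{t+i\theta}(dH-iH_\theta\,dt).
\end{equation}
Moreover, $H_\kappa=\psi_t+\psi$ and $\langle p,Z_\kappa\rangle=\psi_t$. So in all three variables
\begin{equation}\label{eq:dH}
dH=\langle p,dZ\rangle+\psi\,d\kappa.
\end{equation}

We want to regard $H$ as a function of $Z$. The Jacobian of $Z$ vanishes where $H_\theta=0$, so this needs an argument, which is given in the Appendix.

\begin{lemm}\label{lem:inv}
There are $t_0,R_0>0$ such that the following hold for
$$
D:=\{(\theta,t):\ 0<t\le t_0,\ |\theta|\le3t\},\qquad G:=\{z:\ \mathrm{Im}\,z\ge0,\ |z|\ge R_0\}.
$$
\begin{itemize}
\item[(a)] For each $(z,\kappa)\in G\times[0,1]$ the equation $Z(\theta,t,\kappa)=z$ has exactly one solution in $D$. The solution is interior to $D$, and $t\to0$ as $|z|\to\infty$, uniformly in $\kappa$.
\item[(b)] If $\mathrm{Im}\,z=0$, then $|\theta|>3\pi t/4$. If $\mathrm{Re}\,z=0$, then $|\theta|<t$.
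\item[(c)] The value $u_\kappa(z)$ of $H$ at this solution is a $C^1$ function of $(z,\kappa)$, with $Du_\kappa=p$ and $\pa_\kappa u_\kappa=\psi$.
\end{itemize}
\end{lemm}

\begin{prop}\label{pro:two}
The functions $u_0$ and $u_1$ are $\infty$-harmonic in the interior of $G$, and their gradients have norm less than $1$. Furthermore,
\begin{equation}\label{eq:two}
u_1\le u_0\ \text{ on }G\cap\R,\qquad\lim_{y\to+\infty}\big(u_1(iy)-u_0(iy)\big)=+\infty.
\end{equation}
\end{prop}
\begin{proof}
We have $|Du_\kappa|=e^{-t}<1$. Fix $\kappa$ and an interior point $z_*=Z(\theta_*,t_*,\kappa)$ of $G$. Call a short smooth arc issuing from $(\theta_*,t_*)$ \emph{good} if $t\le t_*$ and $H_\theta\,dt=0$ along it, and $H$ is strictly monotone on it. On a good arc \eqref{eq:dZ} gives $|dH|=e^{-t}|dZ|\ge e^{-t_*}|dZ|$. So the points $z$ of its image satisfy
$$
|u_\kappa(z)-u_\kappa(z_*)|\ge|Du_\kappa(z_*)|\,|z-z_*|.
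$$
By Lemma~\ref{lem:crit}, applied to $\pm u_\kappa$, it is enough to find one good arc on which $H$ increases and one on which it decreases.

If $H_\theta\ne0$ at $(\theta_*,t_*)$, take the two directions along the line $t=t_*$. If $H_\theta=0$ there, then $H_{\theta\theta}=H_t\ne0$, because $(H_\theta,H_t)$ does not vanish on $D$ (see the Appendix). Along the line $t=t_*$ the increment of $H$ then has the sign of $H_t$. By the Implicit Function Theorem, the set $\{H_\theta=0\}$ is locally a graph over the $t$-axis. Along its half $t\le t_*$ the increment of $H$ has the opposite sign. Both arcs are good, so $u_\kappa$ is $\infty$-harmonic.

For \eqref{eq:two}, integrate $\pa_\kappa u_\kappa=\psi$ over $\kappa\in[0,1]$ and use Lemma~\ref{lem:inv}(b). On the real axis $\pi/2<|2\theta/(3t)|\le2$, so $\psi<0$. On the imaginary axis
$$
\psi\ge t^{-1/2}e^{4/(9t)-t/4}\cos(2/3),
$$
which tends to $+\infty$ as $|z|\to\infty$, uniformly in $\kappa$.
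\end{proof}

It remains to fill in the missing half-disc and to make the boundary values equal. This costs only additive constants, which the limit in \eqref{eq:two} absorbs.

\begin{theorem}\label{thm:non}
Let $n\ge2$ and $Y:=\{x\in\R^n:\ x_2=0\}$. There is a $1$-Lipschitz function $F\in C^\infty(Y)$ which has a continuum of absolutely minimal extensions to $\R^n$. They are pairwise different in the half-space $\{x_2>0\}$, and each of them equals $x_1+o(|x|)$.
\end{theorem}
\begin{proof}
We start in the plane. Any two points $z,z'\in G$ are joined in $G$ by a path of length at most $|z-z'|+\pi R_0$. Hence, for $\kappa=0,1$, the function
$$
\widetilde u_\kappa(z):=\inf_{z'\in G}\big(u_\kappa(z')+|z-z'|\big)
$$
is $1$-Lipschitz on $\mathbb C$ and differs from $u_\kappa$ on $G$ by at most $\pi R_0$. Let $F:\R\to\R$ be a mollification of the restriction of $\widetilde u_0$ to $\R$. It is smooth and $1$-Lipschitz. On $\R$ the function $F-\widetilde u_0$ is bounded, and $\widetilde u_1-F$ is bounded above by \eqref{eq:two}.

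Consider the extreme $1$-Lipschitz extensions of $F$,
$$
F_-(z):=\sup_{a\in\R}\big(F(a)-|z-a|\big),\qquad F_+(z):=\inf_{a\in\R}\big(F(a)+|z-a|\big).
$$
Since the $\widetilde u_\kappa$ are $1$-Lipschitz, there is a constant $C$ such that
\begin{equation}\label{eq:C}
F_-\le u_0+C\quad\text{and}\quad F_+\ge u_1-C\quad\text{on }G.
\end{equation}

For an integer $j>R_0$ let $Q_j:=\{z:\ \mathrm{Im}\,z>0,\ |z|<j\}$. For $\tau\in[0,1]$ let $v_{j,\tau}$ be the $1$-Lipschitz $\infty$-harmonic function in $Q_j$ with boundary values $(1-\tau)F_-+\tau F_+$. It exists by (F3), and it depends continuously on $\tau$ by (F2). On the half-circle $|z|=R_0$ we have $|v_{j,\tau}|\le|F(0)|+R_0$. Enlarging $C$ independently of $j$, we deduce from \eqref{eq:C} and (F2) that
$$
v_{j,0}\le u_0+C\quad\text{and}\quad v_{j,1}\ge u_1-C\quad\text{on }G\cap Q_j.
$$

By \eqref{eq:two} there is an interior point $z_0$ of $G$ for which the interval
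$$
I:=\big(u_0(z_0)+C,\ u_1(z_0)-C\big)
$$
is non-empty. Fix $\lambda\in I$. For each large $j$ choose $\tau_j$ with $v_{j,\tau_j}(z_0)=\lambda$. A subsequence converges locally uniformly on the closed upper half-plane. Its limit $v_\lambda$ is $1$-Lipschitz, equals $F$ on $\R$, and is $\infty$-harmonic in the open half-plane by (F1). Also $v_\lambda(z_0)=\lambda$.

We check the asymptotics. By Lemma~\ref{lem:inv}, $Du_0\to(1,0)$ at infinity, so $F(a)=a+o(|a|)$. Fix $N\ge1$ and put $a:=N|z|$. Then
$$
|z\mp a|\le a\mp\mathrm{Re}\,z+\frac{|z|}{2N}.
$$
Together with $F(a)-|z-a|\le v_\lambda(z)\le F(-a)+|z+a|$, this yields
$$
\limsup_{|z|\to\infty}\frac{|v_\lambda(z)-\mathrm{Re}\,z|}{|z|}\le\frac1{2N}.
$$
As $N$ is arbitrary, $v_\lambda(z)=\mathrm{Re}\,z+o(|z|)$.

Finally, consider on $\R^n$ the functions
$$
x\mapsto v_\lambda(x_1+i|x_2|),\qquad\lambda\in I.
$$
They are $1$-Lipschitz, they equal $F(x_1)$ on $Y$, and they are pairwise different in $\{x_2>0\}$. They are $\infty$-harmonic outside $Y$ by (F1), because at a contact point a test function has zero derivatives in $x_3,\dots,x_n$. Each equals $x_1+o(|x|)$, so each is absolutely minimal by Lemma~\ref{lem:AM}.
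\end{proof}

\bigskip
\noindent\textbf{Appendix.} Here we prove Lemma~\ref{lem:inv}. Put $s:=\theta/t\in[-3,3]$. Then $\phi=t^{-1/2}e^{1/t}\varphi$, where
$$
\varphi(s,t,\kappa):=e^{-ts^2/4}\Big(\sin s-\kappa e^{-5/(9t)}\cos\frac{2s}3\Big)
$$
is smooth up to $t=0$. Write $Z=Z_1+iZ_2$ and $A(t):=t^{-3/2}e^{t+1/t}$. Using $\phi_t=\phi_{\theta\theta}$, we find that $Z_1=A\alpha/t$ and $Z_2=A\beta$, with
$$
\alpha:=-\varphi_{ss}\cos(ts)-t\varphi_s\sin(ts),\qquad
\beta:=\varphi_s\cos(ts)-\varphi_{ss}\frac{\sin(ts)}t.
$$
These functions are also smooth up to $t=0$, where
$$
\alpha=\sin s,\qquad\beta=\cos s+s\sin s.
$$
The last function is even and has derivative $s\cos s$. It exceeds $0.9$ on $[0,3\pi/4]$ and is negative at $s=3$. Also, $\pa_t\log(A/t)\to-\infty$ as $t\to0$. So for small $t_0$ the following hold on $D$, in the variables $(s,t)$ and for all $\kappa\in[0,1]$.
\begin{itemize}
\item[(i)] If $|s|\le1$, then $\pa_sZ_1>0$.
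\item[(ii)] If $1\le|s|\le3$, then $Z_1$ has the sign of $s$, $\pa_t|Z_1|<0$, and $|Z_1|\to\infty$ uniformly as $t\to0$.
\item[(iii)] If $|s|\le3\pi/4$, then $Z_2\ge A/2$. If $|s|=3$, then $Z_2<0$.
\end{itemize}
These imply (b). They also show that $|Z|\to\infty$ uniformly as $t\to0$.

Fix $\kappa$. By (i) and (ii), $dZ_1$ does not vanish on $D$. By \eqref{eq:dZ}, neither does $dH$, since $dH=0$ would give $dZ=0$. Formula \eqref{eq:dZ} also gives
$$
dZ_1\wedge dZ_2=-e^{2t}H_\theta^2\,d\theta\wedge dt.
$$
So $Z_2$ is monotone along every arc of a level set of $Z_1$. It is strictly monotone. Indeed, on a subarc with $Z$ constant we would have $dH=0$ and $H_\theta\,dt=0$. Where $dt\ne0$ this forces $H_\theta=H_t=0$, which is excluded. If $t$ is constant on the subarc, then $H_\theta=0$ along it and $H_t=H_{\theta\theta}=0$, which is again excluded.

Let $C_0$ exceed all values of $|Z_1|$ at $t=t_0$. By (ii), choose $t_1\in(0,t_0)$ such that $|Z_1|\ge C_0$ whenever $t\le t_1$ and $1\le|s|\le3$. Let $R_0$ exceed all values of $|Z|$ on $D\cap\{t\ge t_1\}$. These choices are made uniformly in $\kappa$. Let $z=a+ib\in G$. Any solution of $Z=z$ has $t<t_1$, and $|s|<3$ by (iii).

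\textsc{Case 1:} $|a|\ge C_0$. Say $a>0$; the other sign is treated in the same way. By (ii), the part of $\{Z_1=a\}$ with $|s|\ge1$ is a graph $t=\tau(s)$ over $[1,3]$. By (i) and (ii), the part with $|s|\le1$ is a graph $s=\sigma(t)$ over $(0,\tau(1)]$, with $\sigma(\tau(1))=1$. So the level set is a single arc. By (iii), $Z_2$ runs along it from a negative value to $+\infty$, and therefore takes the value $b$ exactly once.

\textsc{Case 2:} $|a|<C_0$. The part of $\{Z_1=a\}$ with $t\le t_1$ is a graph $s=\sigma(t)\in(-1,1)$ over $(0,t_1]$. At $t=t_1$ we have $|Z|<R_0\le|z|$, so $Z_2<b$. As $t\to0$, $Z_2\to+\infty$. Again the value $b$ is taken exactly once.

Since $Z$ is bounded when $t$ is bounded away from zero, this proves (a). Uniqueness and compactness show that the solution depends continuously on $(z,\kappa)$.

For (c), complete $(Z_1,\kappa)$ to smooth coordinates $(Z_1,\kappa,r)$ on a box around the solution corresponding to $(z,\kappa)$. Let $(z',\kappa')$ be nearby, and put $\ell:=|z'-z|+|\kappa'-\kappa|$. Join the two solutions by first changing $(Z_1,\kappa)$ linearly with $r$ fixed, and then changing $r$. On the first piece the variation of $(Z,\kappa)$ is $O(\ell)$. On the second, $Z_1$ and $\kappa$ are constant and $Z_2$ is monotone, so the variation is again $O(\ell)$. The path shrinks to a point as $\ell\to0$. Integrating \eqref{eq:dH} along it gives
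$$
u_{\kappa'}(z')-u_\kappa(z)=\langle p,z'-z\rangle+\psi\cdot(\kappa'-\kappa)+o(\ell),
$$
with $p$ and $\psi$ evaluated at the first solution. They are continuous in $(z,\kappa)$, and (c) follows.\qed

\end{document}
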